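\documentclass{article}
\usepackage[british]{babel}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\Ex}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\Prob}[1]{\mathbb{P}\left[#1\right]}

\begin{document}
\title{Major roads in scale-invariant random spatial networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that each pair of points in the plane is joined by a random route of finite mean length, and that the law of the routes is unchanged by translation, rotation and scaling. Call a piece of road \emph{major} if some route uses it at distance more than \(1\) from both endpoints. If the routes between the points of a Poisson process have finite mean length per unit area, must the same be true of the major roads? When it is true, must the major roads have just one unbounded connected component? Both questions were raised by Aldous when he introduced scale-invariant random spatial networks. We show that both answers are negative, and determine the extent of the failure. The major roads generated by a Poisson sample of intensity \(\lambda\) have length \(o(\sqrt\lambda)\) per unit area, and no better bound holds in general. When this length stays bounded, the major roads have either one or two unbounded components. Two components do occur, and in that case the whole network consists of two disjoint dense trees.
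\end{abstract}

\section{Introduction}\label{sec:intro}
How much structure is forced on a road map by the requirement that it look the same at every scale? Aldous \cite{Aldous} made this question precise by defining a \emph{scale-invariant random spatial network} (SIRSN). This is a compatible system of random routes between pairs of points of the plane, of finite mean length and with similarity-invariant law. A further axiom is needed to exclude systems such as the one in which all routes are straight, and \cite{Aldous} offers two. A \emph{weak} SIRSN is one in which the routes between the points of a unit Poisson process occupy finite mean length per unit area. A SIRSN is one in which the \emph{major roads} do so, these being the parts of routes that lie at distance more than \(1\) from both endpoints. Every SIRSN is a weak SIRSN.

The first example, also in \cite{Aldous}, used fastest paths on a binary hierarchy of horizontal and vertical roads. Kendall \cite{Kendall} built a random metric from a Poisson process of lines with speed limits, and Kahn \cite{Kahn} proved that its geodesics form a SIRSN. Blanc, Curien and Kahn \cite{BCK} have since described these geodesics in detail. Less is known about what follows from the axioms alone. Among the open problems in the final section of \cite{Aldous} are the following two. Is every weak SIRSN a SIRSN? Do the major roads of a SIRSN have a single unbounded connected component?

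In this paper we settle both. The major roads of a SIRSN always have one or two unbounded components (Theorem \ref{thm:two}). There is a SIRSN in which they have two, even though route length is bounded by a constant multiple of Euclidean distance (Theorem \ref{thm:trees}). Moreover there are weak SIRSNs which are not SIRSNs. In a weak SIRSN the major roads generated by a sample of intensity \(\lambda\) have length \(o(\sqrt\lambda)\) per unit area, and this rate cannot be improved (Theorem \ref{thm:weak}).

Section \ref{sec:districts} recalls the axioms, divides the routes into ``districts'', and shows that every district is dense. Section \ref{sec:count} uses planarity to count districts and unbounded components. Section \ref{sec:trees} constructs the network with two components, and Section \ref{sec:lanes} treats weak SIRSNs. Section \ref{sec:conclusion} records some questions that remain.

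\section{Major roads and districts}\label{sec:districts}
We begin with the definitions of \cite[Section 2]{Aldous}. A \emph{route} is a simple path of finite length, made of line segments which accumulate at most at its two endpoints. Routes are \emph{compatible} if, whenever two of them meet at two points, they coincide between those points. A \emph{route process} assigns compatible random routes \(\R(z,z')=\R(z',z)\) to pairs of points, and is specified by consistent finite-dimensional distributions depending measurably on the points.

Let \(\Xi(\lambda)\) be the set of points arriving by time \(\lambda\) in a unit space-time Poisson process independent of the routes, and put \(\Xi=\bigcup_\lambda\Xi(\lambda)\). Writing \(\disc(z,r)\) for a closed disc, set
\[
 \E(\lambda,r)=\bigcup_{\xi,\xi'\in\Xi(\lambda)}\R(\xi,\xi')\setminus\bigl(\disc(\xi,r)\cup\disc(\xi',r)\bigr)\,,
 \qquad \E_r=\bigcup_\lambda\E(\lambda,r)\,.
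\]
The major roads form the set \(\E_1\), denoted \(\E(\infty,1)\) in \cite{Aldous}. The \emph{intensity} of a stationary union of segments is its mean length per unit area. Let \(p(\lambda,r)\) be the intensity of \(\E(\lambda,r)\), and let \(\ell\) be that of the union of all routes between points of \(\Xi(1)\).

\begin{defn}
Consider a route process whose law is invariant under translations, rotations and dilations, and for which the route between two points at unit distance has mean length in \((1,\infty)\). It is a \emph{weak SIRSN} if \(\ell<\infty\). It is a \emph{SIRSN} if \(p=\lim_{\lambda\to\infty}p(\lambda,1)\) is finite.
\end{defn}

Scale-invariance gives
\begin{equation}\label{eq:scaling}
 p(\lambda,r)\;=\;\sqrt\lambda\;p(1,r\sqrt\lambda)\;=\;r^{-1}p(\lambda r^2,1)\,,
\end{equation}
so \(\E_r\) has intensity \(p/r\). Dilating the sample has the same effect in law as rescaling its arrival times. Hence objects defined from the routes on \(\Xi\) without reference to arrival times have similarity-invariant laws. We often combine this with the following observation:
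\begin{equation}\label{eq:zero-infinity}
 \text{if \(X\in[0,\infty]\) has the same law as \(2X\), then \(X\in\{0,\infty\}\) almost surely.}
\end{equation}
We also use the Mecke formula \cite[Chapter 4]{LastPenrose}. It shows that a property holds almost surely at every point of \(\Xi\) exactly when it holds almost surely at the origin in the network built on \(\Xi\cup\{0\}\). The latter network is still invariant in law under dilations about \(0\).

From here to the end of Section \ref{sec:count} we work with a SIRSN. An \emph{open route} is a route between two points of \(\Xi\) with its endpoints removed.

\begin{defn}
Two open routes are equivalent if they are linked by a finite chain of open routes, each meeting the next. A \emph{district} is the union of an equivalence class. A district \emph{serves} \(\xi\in\Xi\) if it contains an open route with endpoint \(\xi\).
\end{defn}

Districts are disjoint, and any two points of a district are joined within it by a polygonal arc lying in some \(\E_r\). We first check that the topology of \(\E_r\) is that of a graph.

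\begin{lem}\label{lem:finite}
Almost surely, for each \(r>0\) there is a locally finite union \(H_r\) of closed segments, each contained in an open route, with \(\E_r\subseteq H_r\subseteq\E_{r/2}\).
\end{lem}
\begin{proof}
The set \(\E_{r/2}\) has finite length in bounded regions. So around any point there is a circle, of radius between \(r/8\) and \(r/4\), which meets it finitely often. Let \(w\in\E_r\) lie inside this circle, on a route whose endpoints are at distance more than \(r\) from \(w\). Follow the route from \(w\) in both directions until it reaches the circle. The resulting polygonal arc lies in \(\E_{r/2}\), and by compatibility it is determined by its two ends. So only finitely many such arcs arise. Now cover the plane by the interiors of a locally finite family of these circles.
\end{proof}

In particular the closure of \(\E_r\) has zero area, so by stationarity a fixed point is almost surely at positive distance from each \(\E_r\). Connected subsets of a locally finite graph are arcwise connected, so each component of \(\E_r\) lies in a single district. Call a simple polygonal path tending to infinity a \emph{ray}. By K\H{o}nig's lemma, a component of \(\E_r\) is unbounded exactly when it contains a ray.

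Although the districts are built from the sample, they carry no information about any individual sample point. The next lemma makes this precise. The corresponding fact for \(\E_r\) appears in \cite{Aldous}.

\begin{lem}\label{lem:independent}
Let \(F\) be a random element of a standard Borel space, defined from the routes on \(\Xi\) without reference to arrival times. For measurable \(h\geq0\),
\[
 \mathbb{E}\Bigl[\sum_{\xi\in\Xi(\lambda)}h(\xi,F)\Bigr]\;=\;\lambda\int\Ex{h(z,F)}\,dz\,.
\]
\end{lem}
\begin{proof}
It suffices to treat \(h(z,F)=\mathbf{1}_B(z)g(F)\), with \(B\) and \(g\) bounded. The batches \(\Xi(i\lambda)\setminus\Xi((i-1)\lambda)\) are exchangeable, and permuting them does not alter \(F\). So for every \(n\) the left-hand side equals \(\Ex{n^{-1}\#(\Xi(n\lambda)\cap B)\,g(F)}\). Let \(n\to\infty\) and use the law of large numbers in \(L^1\).
\end{proof}

\begin{lem}\label{lem:dense}
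Almost surely no district contains a point of \(\Xi\), each point of \(\Xi\) is served by finitely many districts, and every district is dense in the plane.
\end{lem}
\begin{proof}
For the first claim, apply Lemma \ref{lem:independent} with \(F\) the closure of \(\E_r\).

Any given route from \(\xi\) has length at least \(2r\) in \(\E_r\cap\disc(\xi,3r)\) once \(r\) is small. So the number of districts serving \(\xi\) is at most
\[
 \liminf_{r\to0}\;\frac{\len(\E_r\cap\disc(\xi,3r))}{2r}\,,
\]
where \(r\) runs through a fixed sequence. Apply Lemma \ref{lem:independent}, with \(F\) the length measure on \(\E_r\), and then Fatou's lemma. The mean of this bound per sample point is at most \(9\pi p/2\), which proves the second claim.

By Lemma \ref{lem:finite}, finitely many districts meet \(\E_{1/n}\cap\disc(0,n)\). Let \(F\) be the finite family of their closures. By Lebesgue's density theorem, the points that belong to a member of \(F\) without being density points of it form a null set. By Lemma \ref{lem:independent} this set contains no point of \(\Xi\). Letting \(n\to\infty\), we find that each \(\xi\in\Xi\) is a density point of the closure of every district serving it.

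Now pass to \(\Xi\cup\{0\}\). For each district serving \(0\), take the fraction of \(\disc(0,t)\) covered by its closure, and let \(M(t)\) be the least of these finitely many fractions. We have shown that \(M(t)\to1\) almost surely as \(t\to0\). But the law of \(M(t)\) does not depend on \(t\). Hence \(M(t)=1\) almost surely for each \(t\), and all districts serving \(0\) are dense. Every district serves some point, so the Mecke formula gives the third claim.
\end{proof}

\section{Counting the unbounded components}\label{sec:count}
A dense connected subset of the plane meets every Jordan curve. The plane can nevertheless hold many disjoint dense connected sets. What limits the number of districts is that every \emph{pair} of sample points must be served by a common one.

\begin{lem}\label{lem:two}
Almost surely there are at most two districts.
\end{lem}
\begin{proof}
If a district serves \(\xi\) and \(\xi'\), then these points are joined by an arc whose interior lies in that district. Suppose that there are at least three districts. Then no two districts serve the same two points. Otherwise the two arcs would form a Jordan curve, and by Lemma \ref{lem:dense} a third district would be dense, connected and disjoint from this curve.

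Fix a district \(D\). Any other district serves at least two points, so some \(\zeta\in\Xi\) is not served by \(D\). Finitely many routes cannot be dense, so \(D\) serves three distinct points \(\xi_1,\xi_2,\xi_3\). Let \(D_i\) be the district containing the open route from \(\zeta\) to \(\xi_i\). Then \(D_i\neq D\). Also \(D_1,D_2,D_3\) are distinct, since none of them can serve two points served by \(D\). Arcs in \(D_1\), \(D\) and \(D_2\) now form a Jordan curve through \(\zeta,\xi_1,\xi_2\) which misses \(D_3\), a contradiction.
\end{proof}

It remains to pass from districts, which are held together by roads of all sizes, to the components of \(\E_r\) for a single \(r\). The last step of the following proof is the counting argument of Burton and Keane \cite{BurtonKeane}.

\begin{thm}\label{thm:two}
In any SIRSN, for each \(r>0\), almost surely every district contains exactly one unbounded component of \(\E_r\). Hence \(\E_r\) has either one or two unbounded components. If it has two, then the union of all open routes consists of two disjoint dense trees, each with a single end at infinity.
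\end{thm}
\begin{proof}
\emph{Existence.} Work on \(\Xi\cup\{0\}\). For each district \(D\) serving \(0\), take the supremum of \(|\xi|\) over those \(\xi\) whose open route to \(0\) lies in \(D\). The least of these finitely many suprema is positive, and is therefore infinite by \eqref{eq:zero-infinity}. For large \(|\xi|\), the route to \(\xi\) contains an arc crossing the annulus \(\{2r\leq|z|\leq|\xi|/2\}\), and this arc lies in \(\E_r\). K\H{o}nig's lemma, applied in \(H_r\), yields a ray in \(\E_r\cap D\). By the Mecke formula every district contains such a ray.

\emph{Uniqueness.} By scaling it is enough to consider indices \(r\) and \(s\) which are integer powers of \(2\). Let \(A\) be the event that, for some such \(r\), some district contains two unbounded components of \(\E_r\). We show that \(\Prob{A}=0\).

First, almost surely on \(A\), no \(\E_s\) contains a Jordan curve. Let \(X\) be the infimum of those \(t\) such that, for some \(r\), two unbounded components of \(\E_r\) both meet \(\disc(0,t)\). On \(A\) this is finite, so it vanishes by \eqref{eq:zero-infinity}. Each \(\E_r\) is at positive distance from \(0\), so the relevant values of \(r\) tend to zero with \(t\). If a Jordan curve in \(\E_s\) surrounded \(0\), then for small \(t\) it would lie in \(\E_r\) and meet both components, which is impossible. The event \(A\) does not refer to the origin, so the same conclusion holds at every rational point. This proves the claim.

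Next, call a simple path which tends to infinity in both directions a \emph{through road} if it lies in some \(\E_s\). On \(A\) a through road exists, since two disjoint rays in a district can be joined by an arc lying in some \(\E_s\). By \eqref{eq:zero-infinity}, the distance from \(0\) to the union of all through roads then vanishes. Each individual through road is at positive distance from \(0\), so there are infinitely many. By Lemma \ref{lem:two}, two distinct ones lie in the same district, and hence in the same component of some \(\E_s\). This component is a tree with at least three ends. It therefore contains a \emph{fork}, meaning a point from which three otherwise disjoint rays of \(\E_s\) emanate.

Finally, fix \(s\), and work on the translation-invariant event that \(\E_s\) contains no Jordan curve. Let \(N(t)\) count the forks in \(\disc(0,t)\). For \(t'>t\), follow three rays from each such fork until they reach the circle of radius \(t'\). This gives a finite forest with all its leaves on that circle and at least \(N(t)\) vertices of degree three or more. So the circle contains at least \(N(t)\) points of \(\E_s\). Integration over \(t'\in(t,2t)\) gives
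\[
 t\,N(t)\;\leq\;\len\bigl(\E_s\cap\disc(0,2t)\bigr)\,.
\]
The mean number of forks in \(\disc(0,t)\) is thus at most \(4\pi pt/s\). By stationarity it is proportional to \(t^2\), so it is zero. Hence \(\Prob{A}=0\).

The count of components now follows from Lemma \ref{lem:two}. If there are two districts, then neither contains a Jordan curve or a through road, since such a curve would separate the plane and the other district is dense and connected.
\end{proof}

In the Poisson line model, any two geodesics from a fixed point share an initial piece (\cite{Kendall}, \cite[Proposition 1]{BCK}). Each sample point is then served by only one district, so there is one district and one unbounded component. We show next that the other case also occurs.

\section{A network made of two trees}\label{sec:trees}
Both of our examples use a randomization from \cite{Aldous}. Suppose that a route process is invariant in law under translations and under dilation by a single factor \(b>1\). Apply an independent uniform rotation, and an independent dilation by \(b^U\) with \(U\) uniform on \([0,1]\). The result is invariant under all rotations, translations and dilations. We call this operation \emph{symmetrizing}.

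Bikeev, Kupavskii and Turevskii \cite{BKT}, and Le, Milenkovi\'c, Solomon and Zhang \cite{LMSZ}, showed that planar Euclidean distance can be approximated within a constant factor by the smaller of two tree distances. We need a self-similar pair of such trees, drawn in the plane so that they never touch. We obtain it from a lattice forest and its planar dual.

Choose nested random lattices \(L_n=u_n+3^n\Z^2\), for \(n\in\Z\), with \(L_{n+1}\subset L_n\) and with each \(u_n\) uniform modulo \(3^n\Z^2\). Call the cells of \(L_n\) the \emph{\(n\)-squares}. Each occupies one of nine positions in its parent \((n+1)\)-square. Select one diagonal of every square as follows:
\begin{itemize}
\item in a corner position, the diagonal through the corner of the parent;
\item in the middle of a side, the diagonal of negative slope;
\item in the centre, the diagonal parallel to the one selected in the parent.
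\end{itemize}
The positions of the successive squares containing a given point are independent and uniform. So almost surely every square has an ancestor in a non-central position, and the rule is well defined.

Let \(G_n\) be the plane graph on \(L_n\) formed by the selected diagonals of the \(n\)-squares. Then \(G_{n+1}\subset G_n\). Colour each \(L_n\) red and blue in chessboard fashion. These colourings can be chosen consistently because \(3\) is odd, and we toss a coin to decide which class is red. Diagonals join vertices of the same colour, and edges of \(G_n\) meet only at vertices. So \(G=\bigcup_nG_n\) is the \emph{disjoint} union of a red part and a blue part.

Call a point \emph{generic} if it lies on no side or diagonal of any square. A fixed point is almost surely generic. The selected diagonals cut the \(n\)-squares into triangles, and we write \(\Delta_n(z)\) for the closed triangle containing a generic point \(z\). Then \(\Delta_n(z)\subset\Delta_{n+1}(z)\). Each triangle has one vertex of one colour, and two vertices of the other colour which are joined by an edge of \(G_n\). For each colour \(c\), let \(v_n^c(z)\) be a vertex of \(\Delta_n(z)\) of that colour. Let \(d\) denote path length in \(G\).

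\begin{lem}\label{lem:forest}
Each \(G_n\) is a forest, and for \(m<n\) a simple path in \(G_m\) between points of \(G_n\) stays in \(G_n\). Moreover \(d(v_m^c(z),v_n^c(z))\leq4\cdot3^n\) for \(m<n\).
\end{lem}
\begin{proof}
Use coordinates in which an \((n+1)\)-square is \([0,3]^2\). Each of its four interior vertices is joined by an edge of \(G_n\) to the nearest corner. Two of these edges, together with the central edge, make up the diagonal belonging to \(G_{n+1}\). The remaining edges join \((2,0)\) and \((0,2)\) to \((1,1)\), and join \((1,3)\) and \((3,1)\) to \((2,2)\). Taking neighbouring squares into account, every vertex interior to a side has degree one, and is joined by two edges to an end of that side.

Thus \(G_n\) is obtained from \(G_{n+1}\) by two rounds of attaching leaves. This gives the claim about paths. It also shows that a cycle in \(G_n\) would lie in \(G_k\) for all \(k>n\), which is impossible for a bounded cycle.

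The same description shows that each point of \(L_n\) in \(\Delta_{n+1}(z)\) is within two edges of \(G_n\) of a vertex of \(\Delta_{n+1}(z)\). The hypotenuse of that triangle consists of three edges. Hence \(d(v_n^c(z),v_{n+1}^c(z))\leq5\sqrt2\cdot3^n\), and summation completes the proof.
\end{proof}

As \(m\to-\infty\), the vertices \(v_m^c(z)\) therefore converge to a point \(z^c\) in the metric completion of a tree of \((G,d)\). The inclusion of \(G\) in the plane extends continuously to the completion, and sends \(z^c\) to \(z\notin G\). The completion is again a real tree, and the interior of any arc in it lies in the original tree. So if \(z\neq w\) are generic and \(d(z^c,w^c)<\infty\), the arc from \(z^c\) to \(w^c\) maps to a simple path from \(z\) to \(w\) whose interior has colour \(c\). Compact pieces of this interior lie in some \(G_n\), so the path is a route.

Let \(\R(z,w)\) be the shorter of the red and blue routes, choosing red in case of a tie. The next proof shows that at least one of them exists.

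\begin{thm}\label{thm:trees}
After symmetrizing, these routes form a SIRSN with \(\len\R(z,w)\leq47|z-w|\). Almost surely its major roads have exactly two unbounded components.
\end{thm}
\begin{proof}
Take the least \(n\) with \(3^n>\sqrt2\,|z-w|\). Disjoint triangles of level \(n\) are at distance at least \(3^n/\sqrt2\), so \(\Delta_n(z)\) and \(\Delta_n(w)\) share a vertex. If its colour is \(c\), then Lemma \ref{lem:forest} gives
\[
 d(z^c,w^c)\;\leq\;2(4+\sqrt2)\,3^n\;\leq\;47|z-w|\,.
\]
Routes are not straight, so the mean length at unit distance lies in \((1,47]\).

Two routes of the same colour are compatible because they come from arcs in a forest. Two routes of different colours can meet only at a common endpoint, and they cannot have both endpoints in common. So all routes are compatible.

A route of colour \(c\) lies in the union of the tree paths from \(z^c\) to \(v_n^c(z)\), from there to \(v_n^c(w)\), and from there to \(w^c\), for any \(n\). By Lemma \ref{lem:forest} the middle path lies in \(G_n\), and the other two have length at most \(4\cdot3^n\). Hence \(\E_r\subseteq G_n\) whenever \(r\geq4\cdot3^n\). Since \(G_n\) has finite intensity, \(p<\infty\) after symmetrizing with \(b=3\). We have a SIRSN.

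Fix an edge of \(G_0\) of colour \(c\), and take two points of \(\Xi\) on opposite sides of it, very close to its midpoint. A route of the other colour between them must go round the edge, and so exceeds the length bound above. Their route therefore has colour \(c\). Thus both colours are used, and there are two districts. Theorem \ref{thm:two} completes the proof.
\end{proof}

\section{Roads with many lanes}\label{sec:lanes}
We turn to weak SIRSNs. Here the question is whether \(p(\lambda,1)\) must stay bounded as \(\lambda\to\infty\).

\begin{thm}\label{thm:weak}
Every weak SIRSN satisfies \(p(\lambda,1)=o(\sqrt\lambda)\). Conversely, for every positive function \(f(\lambda)=o(\sqrt\lambda)\) there is a weak SIRSN with
\[
 \limsup_{\lambda\to\infty}\;p(\lambda,1)/f(\lambda)\;=\;\infty\,.
\]
In particular, taking \(f=1\), there is a weak SIRSN which is not a SIRSN.
\end{thm}

\begin{proof}[Proof of the upper bound]
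Let \(I(\lambda)=\bigcap_r\E(\lambda,r)\) and \(\iota=\lim_{r\to\infty}p(1,r)\). Since \(\ell<\infty\), dominated convergence and \eqref{eq:scaling} show that \(I(\lambda)\) has finite intensity \(\iota\sqrt\lambda\). A point of \(I(2)\) lies on the routes of a sequence of disjoint pairs from \(\Xi(2)\), with both endpoints tending to infinity. Given \(\Xi(2)\) and its routes, these pairs lie in \(\Xi(1)\) independently, each with probability \(1/4\). So the point almost surely belongs to \(I(1)\). Fubini's theorem gives \(\iota\sqrt2=\iota\), whence \(\iota=0\). Now apply \eqref{eq:scaling} with \(r=1\).
\end{proof}

For the converse we adapt the hierarchy of horizontal and vertical roads in \cite[Section 3]{Aldous}, dividing each horizontal road into many lanes of almost equal speed. An inner lane will be used only by traffic that starts or ends very close to it. A sparse sample therefore rarely finds it, but the traffic that does use it stays on it for a long way.

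Let \(K\) be a random variable with values in \(\{2,4,8,\dots\}\), to be chosen at the end. Positive constants \(c\), \(C\) below do not depend on its law. For \(n\in\Z\), take independent copies \(K_n\) of \(K\) and independent uniform points \(U_n\in[0,1]^2\), and put \(\Lambda_n=16^n(U_n+\Z^2)\). Each road is a line with a \emph{slowness}, or cost per unit length. The roads of \emph{level} \(n\) are as follows.
\begin{itemize}
\item Every vertical line through \(\Lambda_n\) is a road of slowness \(2^{-n}\).
\item Every horizontal line \(y=y_0\) through \(\Lambda_n\) gives rise to \emph{lanes} \(y=y_0+j\,16^nK_n^{-2}\), for \(0\leq j\leq K_n\). Lane \(j\) has slowness
\[
 2^{-n}\bigl(1+K_n^{-3}(1-\nu(j)/K_n)\bigr)\,,
\]
where \(\nu(j)\) is the largest power of \(2\) dividing \(j\), and \(\nu(0)=K_n\).
\end{itemize}
Roads of higher level are faster. The two outer lanes have slowness \(2^{-n}\), and an inner lane \(j\) lies between the strictly faster lanes \(j\pm\nu(j)\).

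Put \(\varepsilon=2t/16^n\). Given \(K_n\), the probability that a road of level \(n\) meets \(\disc(0,t)\) is at most \(2\varepsilon+\min\{K_n\varepsilon,K_n^{-1}\}\). Therefore
\begin{equation}\label{eq:hit}
 \Prob{\text{a road of level \(n\) meets }\disc(0,t)}\;\leq\;C\sqrt{t/16^n}\,.
\end{equation}
By the Borel--Cantelli lemma, the roads of slowness below any given value form a locally finite family.

The \emph{cost} of a rectifiable path is \(\int\sigma\,ds\), where \(\sigma(z)\) is the least slowness of a road through \(z\), and \(\sigma=\infty\) off the roads. A path of finite cost is almost everywhere tangent to a road, so its length is the sum of its horizontal and vertical travel. Let \(T(z,w)\) be the infimum of the costs of paths from \(z\) to \(w\). A path attaining it is a \emph{geodesic}, and is necessarily simple.

The points of \(\Lambda_m\) and \(\Lambda_{m+1}\) nearest to \(z\) can be joined at cost \(C8^m\), using one horizontal and one vertical segment. Summing over \(m<n\), we reach \(\Lambda_n\) from \(z\) at cost \(C8^n\). Hence
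\begin{equation}\label{eq:cost}
 T(z,w)\;\leq\;C8^n+2^{-n}\|z-w\|_1\qquad\text{for all }n\in\Z\,.
\end{equation}
In particular \(T(z,w)\leq C|z-w|^{3/4}\).

\begin{lem}\label{lem:length}
Almost surely any two points of \(\disc(0,1)\) are joined by a geodesic. The lengths of all these geodesics are bounded by a random variable of finite mean.
\end{lem}
\begin{proof}
Choose a constant \(C_0\) with \(T<C_0\) on this disc. Let \(N\) be the least \(n\geq0\) such that no road of level above \(n\) meets \(\disc(0,(C_0+2)2^n)\). A path of cost at most \(C_0\) starting in the unit disc cannot reach the boundary of this larger disc, and so has length at most \(C_02^N\). By \eqref{eq:hit} we have \(\Prob{N>n}\leq C8^{-n/2}\), so \(\Ex{2^N}<\infty\). Since \(\sigma\) is lower semicontinuous, so is cost under uniform convergence. Existence follows from the Arzel\`a--Ascoli theorem.
\end{proof}

The next lemma says that a geodesic moves to faster roads of each orientation and then to slower ones. It is a version of the unimodality property of routes in the binary hierarchy of \cite{Aldous}.

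\begin{lem}\label{lem:unimodal}
Between two visits to horizontal roads of slowness less than \(s\), a geodesic travels on no horizontal road of slowness \(s\) or more. The same holds for vertical roads.
\end{lem}
\begin{proof}
Consider an excursion into the open strip between two consecutive horizontal roads of slowness less than \(s\). It cannot return to the same road, since following that road would be cheaper. So it crosses the strip. Let \(V\) be the fastest vertical road it meets. Compare it with the path which follows the first horizontal road to \(V\), crosses the strip on \(V\), and follows the second horizontal road to the end of the excursion. This path has no greater vertical cost and no greater horizontal length, and its horizontal slowness is less than \(s\). It is strictly cheaper unless the excursion involves no horizontal travel. The vertical case is identical.
\end{proof}

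A fixed point almost surely lies on no road. Both coordinates must then vary on every initial piece of a geodesic from it, so every such piece meets roads of both orientations. By Lemma \ref{lem:unimodal}, a compact interior piece of a geodesic between fixed points uses only roads of bounded slowness. These are locally finite, so the geodesic is a route.

Geodesics need not be unique, and to obtain compatibility we must break ties consistently. For \(v\in\Lambda_n\), let \(B(n,v)\) be the open square of side \(2\cdot16^n\) centred at \(v\). Of two geodesics with the same endpoints, prefer the shorter. If their lengths agree, find the highest \(n\), and then the lexicographically first \(v\), for which their lengths in \(B(n,v)\) differ, and prefer the one with less length there. A highest such \(n\) exists, because almost surely every bounded set lies inside a single cell of \(\Lambda_n\) for all large \(n\).

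This is a total order. Its best element is found by successively minimizing a sequence of lower semicontinuous functionals over the compact set of geodesics, so it exists and is measurable. Call it \(\R(z,w)\). All the functionals are additive along paths. If two of these routes met at two points and differed between them, then inserting the preferred subpath into the other route would improve that route. So the routes are compatible. Their law is invariant under translations and under dilation by \(16\), which multiplies all costs by a common factor.

\begin{lem}\label{lem:weak}
Whatever the law of \(K\), symmetrizing these routes gives a weak SIRSN.
\end{lem}
\begin{proof}
Routes are not straight, and Lemma \ref{lem:length} bounds their mean length. It remains to show that \(\ell<\infty\). For this it suffices to bound the intensity of the unsymmetrized routes on \(\Xi(256)\).

Suppose that a route runs through \(w\) along a horizontal road \(H\) of level \(n\). By Lemma \ref{lem:unimodal}, the part between \(w\) and one of its endpoints, say \(z\), meets no horizontal road faster than \(H\). So the vertical distance from \(z\) to \(w\) is at most \(16^{n+1}\). If \(H\) is an inner lane \(j\), this distance is at most \(\nu(j)16^nK_n^{-2}\). If the horizontal distance is \(L\), then \eqref{eq:cost} at level \(n+1\) gives
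\[
 2^{-n}L\;\leq\;T(z,w)\;\leq\;C8^n+2^{-n-1}L\,,
\]
so \(L\leq C16^n\). The same reasoning applies to vertical roads.

Thus a road of level \(n\) is used at \(w\) only if there is a sample point in a specified rectangle of area \(Ca16^{2n}\). Here \(a=\nu(j)K_n^{-2}\) for an inner lane \(j\), and \(a=1\) for outer lanes and vertical roads. For fixed \(n\), each of these families of roads has intensity \(16^{-n}\), and
\[
 \sum_{n\in\Z}16^{-n}\min\{1,Ca16^{2n}\}\;\leq\;C\sqrt a\,.
\]
The \(K_n\) all have the law of \(K\), so the required intensity is at most
\[
 C+C\,\mathbb{E}\Bigl[\frac1K\sum_{0<j<K}\sqrt{\nu(j)}\Bigr]\;\leq\;C+C\sum_{i\geq0}2^{-i}\,2^{i/2}\;<\;\infty\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the converse in Theorem \ref{thm:weak}]
Work first without symmetrizing. By \eqref{eq:hit} we may fix an absolute constant \(\rho\in(0,1/100)\) such that, with probability at least \(1/2\), no road of positive level meets \(\disc(0,10\rho)\). Let \(A\) be the event that this holds and that \(\Lambda_0\) has a point in \(\disc(0,\rho)\). Then \(\Prob{A}\geq c\), and \(A\) is independent of \(K_0\).

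Condition on \(A\) and on \(K_0=k\), where \(k\) is large, and take coordinates \((x,y)\) centred at that point of \(\Lambda_0\). The only roads of level \(0\) meeting the disc are the vertical road \(x=0\) and the lanes \(y=jk^{-2}\), \(0\leq j\leq k\). All other roads meeting it have slowness at least \(2\). Below, \(o(1)\) refers to \(k\to\infty\) and is uniform.

With probability \(1-o(1)\), the sample \(\Xi(k^2)\) has a point \(z'\) in \([\rho,2\rho]\times[0,1/k]\). Independently, for each \(0\leq j<k\), it has a point \(z\) in \([-2\rho,-\rho]\times(jk^{-2},(j+1)k^{-2})\) with probability \(1-e^{-\rho}\). Consider the route between two such points, and let \(h\leq4\rho\) be their horizontal separation.

Following lane \(j\), and using \eqref{eq:cost} at both ends, gives \(T(z,z')\leq h+o(1)\). So the route stays in the disc. Its length is at least \(h\), so the length that it spends on roads of negative level is \(o(1)\). It therefore first meets a road of level \(0\) at a point \(a\) within \(o(1)\) of \(z\), and this road is lane \(j\) or lane \(j+1\).

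Let \(b\) be the first point of the route on the line \(x=0\). Let \(L<1\) be the horizontal distance from \(a\) to \(b\), and let \(W\) be the total vertical travel between them. This part of the route costs at least \(L+2W\). Following the lane from \(a\) to \(x=0\), and then moving vertically to \(b\), costs at most \((1+k^{-3})L+W\). Hence \(W\leq k^{-3}\).

So the route crosses the strip \(-\rho/2\leq x\leq0\) while staying within \(k^{-3}\) of lane \(j\) or lane \(j+1\). This crossing has length at least \(\rho/2\), and it belongs to \(\E(k^2,\rho/3)\). The crossings obtained from different multiples \(j\) of \(3\) are disjoint. Consequently the mean length of \(\E(k^2,\rho/3)\) in the disc is at least \(ck\,\Prob{K=k}\).

Symmetrizing dilates by a factor between \(1\) and \(16\), and \(\E(\lambda,r)\) increases with \(\lambda\) and decreases with \(r\). So the symmetrized network has \(p(k^2,\rho/3)\geq ck\,\Prob{K=k}\). With \(\lambda_k=(k\rho/3)^2\), it follows from \eqref{eq:scaling} that
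\[
 p(\lambda_k,1)\;\geq\;c\sqrt{\lambda_k}\;\Prob{K=k}\qquad\text{for all large }k\,.
\]
Choose powers of two \(k_1<k_2<\cdots\) with \(f(\lambda_{k_i})\leq4^{-i}\sqrt{\lambda_{k_i}}\), and set \(\Prob{K=k_i}=2^{-i}\). Then \(p(\lambda_{k_i},1)/f(\lambda_{k_i})\geq c2^i\) for all large \(i\). By Lemma \ref{lem:weak} this completes the proof.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
The two finiteness axioms of \cite{Aldous} are different, and the weaker one gives no bound on the growth of the major roads beyond \(o(\sqrt\lambda)\). The stronger one, together with planarity, comes close to forcing a unique unbounded component. The only exception is a pair of disjoint dense trees, and this exception can be realized with routes of uniformly bounded stretch.

Like the binary hierarchy, both of our examples obtain their full invariance by symmetrizing, so each realization has preferred directions and scales. We do not know whether the same behaviour is possible for networks that are mixing under translations. It would also be interesting to find the least mean route length attainable by a SIRSN with two unbounded components. We have made no attempt to optimize the constant in Theorem \ref{thm:trees}.

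\end{document}
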